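# Removal of thermal noise by photon-addition: sharp thresholds for Glauber-Lachs and mixing

Claude

*Autonomous unpublished manuscript*

## Abstract

Thermal noise can enter a coherent signal through Glauber-Lachs superposition or through probabilistic mixing. Numerical examples have suggested that adding a photon undoes its effect on a two-level atom. Here the limits of this recovery are derived for a strong signal of amplitude $\alpha$, allowing both the mean thermal photon number $\bar n$ and the number $k$ of added photons to grow with the signal. For Glauber-Lachs noise, the noise-free law of atom-field entanglement is recovered if and only if $(k+1)|\alpha|^2/(1+\bar n)\to\infty$, which can be arranged at any temperature. At fixed $\bar n$, the population inversion of a coherent state can be recovered, uniformly for all times, if and only if $\bar n\le1$. For mixing, both quantities share one sharp threshold, at $\bar n\simeq|\alpha|^2/\ln|\alpha|^2$. The entanglement results rest on an explicit bound that holds for every state of the field with finite energy, pure or mixed.

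## 1 Introduction

At nonzero temperature, a coherent signal $|\alpha\rangle$ is accompanied by thermal photons. A thermal mode with mean photon number $\bar n$ has the density operator

$$\rho_t=\frac1G\sum_{n\ge0}\Big(\frac{\bar n}{G}\Big)^n|n\rangle\langle n|,\qquad G=1+\bar n. \tag{1}$$

Two models of the noisy signal are the Glauber-Lachs or displaced thermal state (DTS) [1] and the mixed thermal-coherent state (MTCS) [2]:

$$\rho_d=D(\alpha)\rho_tD^\dagger(\alpha),\qquad \rho_m=(1-q)\rho_t+q|\alpha\rangle\langle\alpha|. \tag{2}$$

Throughout, $x=|\alpha|^2$ and $y=x/G$. As in [2], the weight is $q=(1-e^{-y})/(G-e^{-y})$, which gives the two states equal overlap with $|\alpha\rangle$. Adding $k\ge0$ photons produces

$$\rho_{j,k}=\frac{a^{\dagger k}\rho_ja^k}{\mathrm{Tr}[a^{\dagger k}\rho_ja^k]},\qquad j=t,d,m. \tag{3}$$

Sivakumar [2] computed the population inversion $W(t)$ and the negativity $N(t)$ for an excited atom coupled to these fields by the Jaynes-Cummings interaction [3]. For $x=10$, $\bar n\le1$ and $k\le1$, the curves showed that mixing is the more damaging form of noise and that one added photon largely repairs the damage.

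The inversion for the DTS has also been studied in [4], and by low-temperature expansion in [5]. Mandal and Satyanarayana [6] found in numerical examples that squeezing can offset thermal photons in the inversion, though not in the negativity. A thermal field is known to become entangled with a pure atom at every temperature [7], and Zheng [8] described approximately how a strongly displaced thermal field splits into two branches. For pure fields, Gea-Banacloche [9] obtained the large-amplitude evolution of a coherent state, and conditions for maximal entanglement were recently given in [10]. These works leave open how much noise photon-addition can remove and how many photons it takes.

Both questions are answered here in the limit $x\to\infty$. The parameters $\bar n$ and $k$ may depend on $x$ in any way, provided $\bar n\ge n_0$ for some constant $n_0>0$. The *entanglement is restored* if there is a time scale $T$, depending on the parameters, such that

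$$N(T\tau)\to\tfrac12|\cos\tau|\quad\text{for every }\tau>0\text{ with }\sin\tau\ne0. \tag{4}$$

This is the law obeyed by a pure coherent state [9]. The *inversion is restored* if there are coherent states $|\beta\rangle$, with inversion $W_\beta$, such that

$$\sup_{t\ge0}|W(t)-W_\beta(t)|\to0. \tag{5}$$

Each condition in the following table is shown to be necessary and sufficient.

| Field | Entanglement restored | Inversion restored |
|---|---|---|
| DTS, any given $k$ | $(k+1)x/G\to\infty$ | $\bar n+G/\sqrt{1+4(k+1)G/x}\to1$ |
| MTCS, fixed $k\ge1$ | $\bar n=o(x^{k/(k+1)})$ | same as for entanglement |
| MTCS, best choice of $k$ | $x/\bar n-\ln x+\frac12\ln\ln x\to+\infty$ | same as for entanglement |

Section 2 derives the photon statistics of the photon-added DTS. Section 3 gives bounds on the entanglement and the inversion. Section 4 deduces the thresholds, and Section 5 summarizes.

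## 2 Photon-added Glauber-Lachs states as amplified photon-added coherent states

The photon-added coherent state (PACS) is $|\alpha,k\rangle=a^{\dagger k}|\alpha\rangle/\sqrt{k!L_k(-x)}$, where $L_k$ is the Laguerre polynomial [11]. It is the case $\bar n=0$ of $\rho_{d,k}$, and this case is allowed in Sections 2 and 3. The amplitude $\alpha$ is taken to be positive.

The Husimi function of $\rho_{d,k}$ is

$$Q(\zeta)=\frac{\langle\zeta|\rho_{d,k}|\zeta\rangle}{\pi}=\frac{|\zeta|^{2k}e^{-|\zeta-\alpha|^2/G}}{\pi\,G^{k+1}k!\,L_k(-y)}, \tag{6}$$

and the trace in Eq. (3) is $G^kk!L_k(-y)$. Equation (6) is the Husimi function of the pure state $|\sqrt y,k\rangle$ dilated by $\sqrt G$. Such a dilation is the action of a quantum-limited amplifier of gain $G$ [12].

The state $|\sqrt y,k\rangle$ contains $k+J$ photons, where $J=j$ has probability $P_j\propto y^j(k+j)!/(j!)^2$. These weights sum to $k!e^yL_k(-y)$. Let $\nu$ denote the photon number plus one in $\rho_{d,k}$. For $0<u\le1$, its generating function is $\langle u^\nu\rangle=\int Q(\zeta)e^{-(1/u-1)|\zeta|^2}d^2\zeta$; see [13] for the use of generating functions in photon-addition. Undoing the dilation gives

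$$\langle u^\nu\rangle=\langle h^{k+1+J}\rangle=h^{k+1}e^{y(h-1)}\frac{L_k(-yh)}{L_k(-y)},\qquad h=\frac{u}{G-\bar nu}. \tag{7}$$

Thus $\nu$ is a sum of $k+1+J$ independent geometric variables on $\{1,2,\dots\}$, each of mean $G$ and variance $\bar nG$.

The zeros $\xi_i$ of $L_k$ are positive, so the Laguerre ratio in Eq. (7) equals $\prod_i(1-b_i+b_ih)$ with $b_i=y/(y+\xi_i)\in(0,1)$. As usual for real-rooted polynomials [14], the factors describe independent Bernoulli variables. Hence $J$ is a Poisson variable of mean $y$ plus $k$ independent Bernoulli variables. Its mean $m$, variance $v$ and third central moment $\mu_3$ therefore satisfy

$$y\le m\le y+k,\qquad |\mu_3|\le v\le m. \tag{8}$$

The probabilities obey $(j+1)^2P_{j+1}=y(k+1+j)P_j$. Summing this over $j$, first as it stands and then with an extra factor $j+1$, yields

$$m^2+v=y(k+1+m)=v(2m-y)+\mu_3. \tag{9}$$

Put $\Lambda=(k+1)y$ and $R=\sqrt{y^2+4\Lambda}$. The polynomial $X^2-yX-\Lambda$ equals $-v<0$ at $X=m$, and equals $2m+1-y-v>0$ at $X=m+1$. Its positive root therefore satisfies $m<(y+R)/2<m+1$.

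Two quantities will control the dynamics. The first measures the incoherent part of the field. By the dilation, $M\equiv\langle aa^\dagger\rangle=G(k+1+m)$. The recurrence gives

$$\langle a\rangle=\sqrt G\sum_j\sqrt{(k+1+j)P_jP_{j+1}}=m\sqrt{G/y}.$$

Consequently

$$\epsilon^2\equiv1-\frac{|\langle a\rangle|^2}{\langle aa^\dagger\rangle}=\frac{v}{m^2+v}\le\frac1{m+1}\le\Lambda^{-1/2}. \tag{10}$$

This decrease with $k$ is related to the phase concentration studied in [15].

The second quantity is the Fano factor $F=\mathrm{Var}(\nu)/M$. From Eqs. (7) and (9),

$$F=\bar n+\frac{Gv}{k+1+m}=\bar n+\frac{x}{2m-y+\mu_3/v}.$$

The last denominator differs from $R$ by at most 3. For bounded $\bar n$ and $x\to\infty$, it follows that

$$F=F_*+o(1),\qquad F_*=\bar n+\frac{G}{\sqrt{1+4(k+1)G/x}}. \tag{11}$$

In the same limit, the distribution of $\nu$ becomes Gaussian. Put $u=e^{i\theta}$. The functions $\ln h$, $h-1$ and $\ln(1-b_i+b_ih)$ have uniformly bounded third derivatives in a fixed neighbourhood of $\theta=0$. Since $2k+1+y\le2M$, Eq. (7) gives

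$$\ln\langle e^{i\theta\nu}\rangle=iM\theta-\tfrac12FM\theta^2+O(M|\theta|^3). \tag{12}$$

Moreover, $|h|^{-2}=1+2G\bar n(1-\cos\theta)$ and $1-\mathrm{Re}\,h\ge(1-\cos\theta)/G$. Suppose that $\bar n\ge n_0$, or that $\bar n=0$ and $k=o(x)$. Then $F$ stays away from zero. Because $M\le G(2k+1+y)$, there is also a constant $c>0$ with $|\langle e^{i\theta\nu}\rangle|\le e^{-cM\theta^2}$ on $[-\pi,\pi]$. Fourier inversion and dominated convergence give

$$\sup_n\Big|\sqrt M\,\Pr(\nu=n)-\gamma_F\Big(\frac{n-M}{\sqrt M}\Big)\Big|\to0, \tag{13}$$

where $\gamma_F$ is the centred normal density of variance $F$.

## 3 Entanglement and population inversion in a strong field

The resonant interaction is $H=\hbar\lambda(a^\dagger\sigma_-+a\sigma_+)$, and time is measured in units of $1/\lambda$. The initial state $|e\rangle\langle e|\otimes\rho$ evolves into $V\rho V^\dagger$, where

$$V|n\rangle=c_n|e,n\rangle-is_n|g,n+1\rangle,\qquad W(t)=\langle\cos(2t\sqrt\nu)\rangle, \tag{14}$$

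with $c_n=\cos(t\sqrt{n+1})$ and $s_n=\sin(t\sqrt{n+1})$.

The negativity of a joint state $\omega$ is $N=(\|\omega^{PT}\|_1-1)/2$. It is convex and is unchanged by local isometries [16]. Transposition of the atom is the map $X\mapsto\frac12(X+\sigma_xX\sigma_x-\sigma_yX\sigma_y+\sigma_zX\sigma_z)$, which at most doubles the trace norm. Hence

$$N\le\tfrac12,\qquad |N(\omega)-N(\omega')|\le\|\omega-\omega'\|_1. \tag{15}$$

Consider first an **arbitrary** field state $\rho$ with finite $M=\langle aa^\dagger\rangle$, and define $\epsilon$ as in Eq. (10). The argument starts from the two branches of [9]. It then separates them from the noise by a local isometry, a device familiar from self-testing [17].

A local phase rotation commuting with $H$ makes $\langle a\rangle\ge0$. Extend the number basis to all integers, so that the shift $E|n\rangle=|n+1\rangle$ is unitary. Let $S|n\rangle=\sqrt{\max(n+1,0)}\,|n\rangle$, so that $a^\dagger=ES$ on physical states. Write $\|X\|_\rho$ for the Hilbert-Schmidt norm of $X\rho^{1/2}$.

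Since $|\rho_{n+1,n}|\le(\rho_{nn}+\rho_{n+1,n+1})/2$, one has $\langle S\rangle\ge\langle a\rangle\ge\sqrt M(1-\epsilon^2)$. Expanding the squares shows that $\|S-\sqrt M\|_\rho^2$ and $\|a^\dagger-\sqrt M\|_\rho^2$ are both at most $2M\epsilon^2$. Together with $\sqrt M(E-1)=E(\sqrt M-S)+(a^\dagger-\sqrt M)$ and $|\langle a\rangle|^2\le M-1$, this gives

$$\|S/\sqrt M-1\|_\rho\le\sqrt2\,\epsilon,\qquad\|E-1\|_\rho\le2\sqrt2\,\epsilon,\qquad M^{-1/2}\le\epsilon. \tag{16}$$

Set $t=2\sqrt M\,\tau$, with $\tau>0$ and $\sin\tau\neq0$, and let $U=e^{-itS}$. On physical states the following identities are exact:

$$V=\tfrac12\sum_{s=\pm1}\big(|e\rangle+s|g\rangle E\big)U^s,\qquad EU^s=U^sE\,e^{is\tau/r}.$$

Here $r$ is diagonal, with entries $r_n=(\sqrt{n+1}+\sqrt{n+2})/(2\sqrt M)$. Equation (16) gives $\|1-r\|_\rho\le[\sqrt2+(\sqrt2-1)/2]\epsilon<1.63\,\epsilon$.

The number $\delta_n=|e^{is\tau/r_n}-e^{is\tau}|$ satisfies both $\delta_n\le2$ and $r_n\delta_n\le\tau|1-r_n|$. Hence $\delta_n=r_n\delta_n+(1-r_n)\delta_n\le(2+\tau)|1-r_n|$, and

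$$\|(E-e^{is\tau})U^s\|_\rho\le(2+\tau)\|1-r\|_\rho+\|E-1\|_\rho\le\eta\equiv\tfrac53(4+\tau)\epsilon. \tag{17}$$

It follows that $\|V-V_0\|_\rho\le\eta$, where

$$V_0=\frac1{\sqrt2}\sum_s|\chi_s\rangle U^s,\qquad|\chi_s\rangle=\frac{|e\rangle+se^{is\tau}|g\rangle}{\sqrt2}.$$

Cut the unit circle at $\pm1$, and let $\Pi_s$ be the spectral projector of $E$ on the half containing $e^{is\tau}$. The other half is at distance at least $|\sin\tau|$ from that point. Equation (17) therefore implies $\|\Pi_{-s}U^s\|_\rho\le\eta/|\sin\tau|$.

Attach to the field an auxiliary two-level system with basis $|s\rangle$, and define $K=\sum_s|s\rangle U^{-s}\Pi_s$. This is an isometry that does not act on the atom. It satisfies

$$KU^s-|s\rangle=\big(|{-s}\rangle U^s-|s\rangle U^{-s}\big)\Pi_{-s}U^s,$$

so that $\|KU^s-|s\rangle\|_\rho\le\sqrt2\,\eta/|\sin\tau|$. With $|\Psi\rangle=2^{-1/2}\sum_s|\chi_s\rangle|s\rangle$, the triangle inequality gives $\|KV-|\Psi\rangle\|_\rho\le3\eta/|\sin\tau|$. Operators of unit Hilbert-Schmidt norm obey $\|XX^\dagger-YY^\dagger\|_1\le2\|X-Y\|_2$. Therefore

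$$\big\|KV\rho V^\dagger K^\dagger-|\Psi\rangle\langle\Psi|\otimes\rho\big\|_1\le\frac{10(4+\tau)\epsilon}{|\sin\tau|}. \tag{18}$$

Since $|\langle\chi_+|\chi_-\rangle|=|\sin\tau|$, the state $\Psi$ has Schmidt weights $(1\pm|\sin\tau|)/2$ and negativity $|\cos\tau|/2$. By Eq. (15),

$$\Big|N(2\sqrt M\tau)-\tfrac12|\cos\tau|\Big|\le\frac{10(4+\tau)}{|\sin\tau|}\sqrt{1-\frac{|\langle a\rangle|^2}{\langle aa^\dagger\rangle}}. \tag{19}$$

The purity of the field does not enter this bound. When $\epsilon$ is small, Eq. (18) places the mixedness, however large, in a subsystem that is almost uncorrelated with the atom.

A bound in the opposite direction holds for thermal fields. Take first $\rho=\frac12(|n\rangle\langle n|+|n+1\rangle\langle n+1|)$. The partial transpose splits into blocks, as in [7], and only two of them can have a negative eigenvalue. Up to phases they are

$$\frac12\begin{pmatrix}0&c_ns_n\\c_ns_n&c_{n+1}^2\end{pmatrix},\qquad\frac12\begin{pmatrix}s_n^2&c_{n+1}s_{n+1}\\c_{n+1}s_{n+1}&0\end{pmatrix}.$$

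With $X=s_n^2$, $Y=c_{n+1}^2$ and $Z=X+Y$, the Cauchy-Schwarz inequality gives

$$4N=\sqrt{Y^2+4X(1-X)}+\sqrt{X^2+4Y(1-Y)}-Z\le\sqrt{8Z-3Z^2}-Z\le\tfrac43. \tag{20}$$

The last step is equivalent to $(2Z-4/3)^2\ge0$.

The state $\rho_{t,k}$ is diagonal, and its photon distribution $p_n$ is a shifted negative binomial distribution (Eq. (7) with $y=0$). This distribution is unimodal. As a convolution of geometric distributions, it has $\max_np_n\le1/G$. Hence $\sum_n\min(p_n,p_{n+1})=1-\max_np_n\ge\bar n/G$. At least this fraction of $\rho_{t,k}$ consists of the equal mixtures just considered, each with $N\le1/3$. Convexity gives, for every $k$ and $t$,

$$N(t)\le\frac12-\frac{\bar n}{6(1+\bar n)}\qquad\text{for the field }\rho_{t,k}. \tag{21}$$

The inversion depends only on the distribution of $\nu$. Let $p$ be such a distribution obeying Eq. (13), and let $p'$ be that of a coherent state with $|\beta|^2=M+O(1)$. Equations (13) and (14), with Chebyshev's inequality for the tails, give

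$$|W-W_\beta|\le\sum_n|p_n-p_n'|=\Delta(F)+o(1),\qquad\Delta(F)=\int|\gamma_F-\gamma_1|.$$

This bound is asymptotically attained. The square roots of distinct square-free integers are linearly independent over the rationals [18]. By Kronecker's theorem [19], finitely many rationally independent frequencies come arbitrarily close to any prescribed phases at some time $t>0$. Related quasiperiodicity in the thermal model is discussed in [20].

Fix $B$, and write each integer in the window $|n-M|\le B\sqrt M$ as $n=d\ell^2$ with $d$ square-free. For large $M$, the value of $\sqrt n$ varies by at most $2B$ across the window. Two members can thus share the same $d$ only if $d\le4B^2$, and each $d$ occurs at most $2B+1$ times. Discard all members with $d\le4B^2$. By Eq. (13) they carry probability $O(M^{-1/2})$.

The remaining frequencies are rationally independent. At a suitable time, each of their cosines is as close as desired to the sign of $p_n-p'_n$. Letting $M\to\infty$ and then $B\to\infty$ gives

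$$\sup_{t\ge0}|W-W_\beta|=\Delta(F)+o(1). \tag{22}$$

This already makes the comparison in [2] exact. Take $k=0$ and fixed $\bar n$, so that the DTS has $F\to1+2\bar n$. For the MTCS, $W_m-W_\alpha=(1-q)(W_t-W_\alpha)$, where $W_t$ is the thermal inversion and $q\to1/G$. In the preceding argument, send the retained cosines to $-1$, and also send $2t\sqrt d$ to $0$ modulo $2\pi$ for every square-free $d\le4B^2$. This shows that $\sup_t|W_t-W_\alpha|\to2$. Hence

$$\sup_t|W_d-W_\alpha|\to\Delta(1+2\bar n),\qquad\sup_t|W_m-W_\alpha|\to\frac{2\bar n}{1+\bar n}. \tag{23}$$

For $F\ge1$ one has $\gamma_F\ge F^{-1/2}\gamma_1$, so $\Delta(F)\le2(1-F^{-1/2})$. Since $\sqrt{1+2\bar n}<1+\bar n$, Glauber-Lachs noise distorts the inversion strictly less at every $\bar n>0$.

To exclude agreement with a coherent state of *any* amplitude, it is enough to examine the initial collapse. Let $\bar n$ be bounded. The variables $2(\sqrt\nu-\sqrt M)$ and $(\nu-M)/\sqrt M$ differ by $(\sqrt\nu-\sqrt M)^2/\sqrt M$, whose mean is at most $F/\sqrt M$. Equation (12) then gives, for $\rho_{d,k}$ and each fixed $t$,

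$$W(t)=e^{-Ft^2/2}\cos(2t\sqrt M)+o(1). \tag{24}$$

For $F=1$ this is the Cummings collapse [21].

If instead $\bar n\to\infty$, the collapse is immediate. Let $\nu$ and $\nu'$ be independent sums of $\ell$ geometric variables of mean $G$. Every sequence of values of $\ell$ has a subsequence that is constant or tends to infinity. Along it, $(\sqrt\nu-\sqrt{\nu'})/\sqrt G$ has a continuous limiting distribution. This follows from the gamma limit of $\nu/G$ in the first case and from Lyapunov's central limit theorem in the second. Thus $|\sqrt\nu-\sqrt{\nu'}|\to\infty$ in probability, and

$$\int_{-\infty}^{\infty}W^2e^{-t^2}dt\le\sqrt\pi\,\big\langle e^{-(\sqrt\nu-\sqrt{\nu'})^2}\big\rangle\to0 \tag{25}$$

uniformly in $\ell$. By Eq. (7) and convexity, $W\to0$ in $L^2[0,1]$ for both $\rho_{t,k}$ and $\rho_{d,k}$.

These facts give a *collapse test*. Suppose that $W=Ae^{-ft^2/2}\cos(2t\sqrt M)+o(1)$ in $L^2[0,1]$, with $0\le A\le1$, bounded $f\ge0$ and $M\to\infty$. Then Eq. (5) requires $A\to1$ and $f\to1$.

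To see this, pass to a subsequence on which $A$ and $f$ converge. On any subinterval of $[0,1]$, the average of $W^2$ tends to the average of $A^2e^{-ft^2}/2\le1/2$. Since $W_\beta\ge1-2t^2(1+|\beta|^2)$, Eq. (5) forces $|\beta|\to\infty$. Equation (24) then applies to $W_\beta$ with $F\to1$. The limiting values must satisfy $A^2e^{-ft^2}=e^{-t^2}$ on $[0,1]$, which proves the test.

## 4 Limits of noise reduction by photon-addition

For the entanglement generated by the photon-added DTS, Eqs. (10) and (19) give

$$\Big|N(2\sqrt M\tau)-\tfrac12|\cos\tau|\Big|\le\frac{10(4+\tau)}{|\sin\tau|}\Big[\frac{1+\bar n}{(k+1)|\alpha|^2}\Big]^{1/4}. \tag{26}$$

The converse comes from finding a thermal component inside the DTS. Let $n'=\bar n(k+1)/(k+2)$. The Cauchy-Schwarz inequality gives $|\zeta-\alpha|^2/\bar n\le|\zeta|^2/n'+x/(\bar n-n')$. The $P$-function of $\rho_d$ is $e^{-|\zeta-\alpha|^2/\bar n}/(\pi\bar n)$, so, as operators,

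$$\rho_d\ge\frac{n'}{\bar n}\,e^{-(k+2)x/\bar n}\,\rho_t(n').$$

Adding $k$ photons and normalizing gives $\rho_{d,k}\ge\kappa\,\rho_{t,k}(n')$, where

$$\kappa=\frac{n'}{\bar n}\Big(\frac{1+n'}{G}\Big)^k\frac{e^{-(k+2)x/\bar n}}{L_k(-y)}\ge e^{-1-2(k+1)x/\bar n}.$$

The last step uses $(1+n')/G\ge n'/\bar n$, $(n'/\bar n)^{k+1}\ge1/e$ and $L_k(-y)\le(1+y)^k\le e^{kx/\bar n}$. Convexity, Eq. (21) and $n'\ge\bar n/2$ now give

$$\sup_tN(t)\le\frac12-\frac{\bar n}{6(2+\bar n)}\,e^{-1-2(k+1)|\alpha|^2/\bar n}. \tag{27}$$

Equation (4) requires $\sup_tN\to1/2$, whatever time scale is used. Equation (27) forbids this if $\Lambda$ stays bounded along any subsequence. Therefore **the entanglement is restored for the DTS if and only if $(k+1)|\alpha|^2/(1+\bar n)\to\infty$.** Adding $k$ photons multiplies the tolerable noise by $k+1$. Equation (26) holds for all parameters, so even a fixed weak signal in arbitrarily hot noise recovers the law (4) as $k\to\infty$.

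The inversion is harder to recover. If $F_*\to1$, then $\bar n$ is bounded, and Eqs. (11) and (22) give Eq. (5) with $|\beta|^2=M-1$. Conversely, Eq. (25) and the collapse test exclude unbounded $\bar n$. Equation (24) and the same test then force $F\to1$. Therefore **the inversion is restored for the DTS if and only if $F_*\to1$.**

At fixed $\bar n$, the function $F_*$ decreases from $1+2\bar n$ to $\bar n$ as $(k+1)/x$ increases from zero to infinity. There are three cases.

- For $\bar n<1$, restoration occurs exactly when
$$\frac{k}{|\alpha|^2}\to\frac{\bar n}{(1+\bar n)(1-\bar n)^2}. \tag{28}$$
Then $m\sim y/(1-\bar n)$ and $M\sim x/(1-\bar n)^2$. The atom shows every collapse and revival of a coherent state of amplitude $|\beta|\sim|\alpha|/(1-\bar n)$.
- For $\bar n=1$, restoration occurs exactly when $k/|\alpha|^2\to\infty$.
- For $\bar n>1$, no number of added photons restores the inversion.

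In particular, adding $o(|\alpha|^2)$ photons leaves the limiting error in Eq. (22) at $\Delta(1+2\bar n)$.

On the MTCS, photon-addition acts by changing the weights of the two components:

$$\rho_{m,k}=(1-w)|\alpha,k\rangle\langle\alpha,k|+w\rho_{t,k},\qquad\Omega_k\equiv\frac{w}{1-w}=\frac{\bar n\,G^k}{(1-e^{-y})L_k(-x)}. \tag{29}$$

The results of Section 3 have three consequences.

1. If $w\to0$, then $N$ and $W$ approach those of the PACS uniformly in time. Equation (26) with $\bar n=0$ shows that the entanglement is restored. If also $k=o(x)$, Eqs. (11) and (22) with $\bar n=0$ show that the inversion is restored.
2. Convexity and Eq. (21) give $N\le\frac12-w\bar n/(6G)$. Restoring the entanglement thus requires $w\to0$.
3. If $\bar n\to\infty$, Eqs. (24) and (25) allow the collapse test to be applied with $A=1-w$. Restoring the inversion then also requires $w\to0$.

For fixed $k\ge1$, one has $L_k(-x)\sim x^k/k!$, so $\Omega_k\to0$ exactly when $\bar n=o(x^{k/(k+1)})$. If this fails, there is a subsequence on which $\bar n\to\infty$ and $w$ stays away from zero. Hence **for the MTCS with fixed $k\geq1$, each quantity is restored if and only if $\bar n=o(x^{k/(k+1)})$.** A single photon removes mixing noise with $\bar n\ll|\alpha|$, in line with the recovery seen in [2].

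It remains to choose the best $k$. If $\bar n\le x^{1/3}$, the choice $k=1$ already works, so assume $\bar n>x^{1/3}\geq 1$. Put $z=x/\bar n$ and $\pi_k=(\bar n/G)e^{-z}G^{-k}L_k(-x)$. The Laguerre generating function gives

$$\sum_k\pi_ku^k=\frac{\bar n}{G-u}\exp\Big[z\Big(\frac{\bar nu}{G-u}-1\Big)\Big],\qquad\Omega_k=\frac{\bar n^2e^{-z}}{G(1-e^{-y})\,\pi_k}. \tag{30}$$

Thus $\pi_k$ is a probability distribution in $k$. It describes a geometric variable plus a Poisson number, of mean $z$, of geometric jumps. A jump has size one with probability $\bar n/G\ge1/2$.

If $z<1$, then $\pi_k\le1$ gives $\Omega_k\ge x/(2e)$ for all $k$. If $z\ge1$, the distribution has mean at most $3z$ and variance at most $8z$. Chebyshev's inequality puts half of its weight within $4\sqrt z$ of the mean, so some $k\le7z$ has $\pi_k\ge1/(18\sqrt z)$. On the other hand, the unit jumps form an independent Poisson summand of mean at least $z/2$, so $\max_k\pi_k=O(z^{-1/2})$. Since $y\ge1/2$ here,

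$$\min_k\Omega_k\asymp x\,z^{-1/2}e^{-z}\qquad(z\ge1), \tag{31}$$

where $\asymp$ denotes bounds in both directions with absolute constants. This order is attained with $k\le7z\le7x^{2/3}=o(x)$.

The right side of Eq. (31) tends to zero exactly when $z+\frac12\ln z-\ln x\to+\infty$. This function of $z$ has slope between $1$ and $3/2$, and it is $o(1)$ at $z=\ln x-\frac12\ln\ln x$. The condition is therefore

$$\frac{|\alpha|^2}{\bar n}-\ln|\alpha|^2+\frac12\ln\ln|\alpha|^2\to+\infty, \tag{32}$$

which holds automatically in the range $\bar n\le x^{1/3}$.

If Eq. (32) holds, the choices above give $w\to0$ and $k=o(x)$, and item 1 applies. If it fails, there is a subsequence on which $\bar n\ge x/\ln x\to\infty$ and $\min_k\Omega_k$ stays away from zero, and items 2 and 3 apply. Therefore **for the MTCS, each quantity can be restored if and only if Eq. (32) holds, and one choice of $k$ then restores both.**

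## 5 Summary

The extent to which photon-addition removes thermal noise has been determined for both noise models and both observables. Without added photons, Glauber-Lachs noise is the milder of the two, as Eq. (23) shows at every temperature. With added photons, the ranking depends on the observable.

Entanglement favours the DTS, for which any amount of noise can be overcome. The MTCS can be repaired only up to $\bar n\simeq|\alpha|^2/\ln|\alpha|^2$. For the inversion the ranking is reversed, since the MTCS keeps this large threshold while the DTS cannot be repaired beyond $\bar n=1$. The recovery observed in [2] is thus not universal.

The thresholds are large-amplitude statements. The constants in the finite-parameter bounds (19), (26) and (27) have not been optimized. Equation (4) does not describe the fine structure of the negativity during the initial collapse or within the revivals, and the success probability of photon-addition has not been considered.

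## References

[1] G. Lachs, Phys. Rev. **138** (1965) B1012; R. J. Glauber, in *Physics of Quantum Electronics*, McGraw-Hill (1966).

[2] S. Sivakumar, *Effect of thermal noise on atom-field interaction: Glauber-Lachs versus Mixing*, arXiv:1201.6177.

[3] E. T. Jaynes and F. W. Cummings, Proc. IEEE **51** (1963) 89.

[4] M. V. Satyanarayana et al., Phys. Rev. A **45** (1992) 5301.

[5] H. Azuma and M. Ban, arXiv:1103.3612.

[6] K. Mandal and M. V. Satyanarayana, arXiv:2212.05042.

[7] S. Bose, I. Fuentes-Guridi, P. L. Knight and V. Vedral, Phys. Rev. Lett. **87** (2001) 050401; S. Scheel, J. Eisert, P. L. Knight and M. B. Plenio, J. Mod. Opt. **50** (2003) 881.

[8] S.-B. Zheng, arXiv:1203.1458.

[9] J. Gea-Banacloche, Phys. Rev. Lett. **65** (1990) 3385; Phys. Rev. A **44** (1991) 5913.

[10] S. P. Karri, M. S. Gudipati and N. Meher, arXiv:2611.22211.

[11] G. S. Agarwal and K. Tara, Phys. Rev. A **43** (1991) 492.

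[12] C. M. Caves, J. Combes, Z. Jiang and S. Pandey, Phys. Rev. A **86** (2012) 063802.

[13] S. M. Barnett, G. Ferenczi, C. R. Gilson and F. C. Speirits, Phys. Rev. A **98** (2018) 013809.

[14] J. Pitman, J. Combin. Theory A **77** (1997) 279.

[15] P. Marek and R. Filip, arXiv:0907.2402; H.-J. Kim, S.-Y. Lee, S.-W. Ji and H. Nha, arXiv:1201.6120.

[16] G. Vidal and R. F. Werner, Phys. Rev. A **65** (2002) 032314.

[17] M. McKague, T. H. Yang and V. Scarani, J. Phys. A **45** (2012) 455304.

[18] A. S. Besicovitch, J. London Math. Soc. **15** (1940) 3.

[19] G. H. Hardy and E. M. Wright, *An Introduction to the Theory of Numbers*, Oxford University Press, Chapter XXIII.

[20] H. Azuma and M. Ban, arXiv:1205.4308.

[21] F. W. Cummings, Phys. Rev. **140** (1965) A1051; J. H. Eberly, N. B. Narozhny and J. J. Sanchez-Mondragon, Phys. Rev. Lett. **44** (1980) 1323.
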